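# Finiteness of minimal models for threefolds in mixed and positive characteristic

Claude

*Autonomous unpublished manuscript*

Let $R$ be a Dedekind domain of characteristic zero whose maximal ideals have residue characteristic greater than $5$, for instance $\mathbb Z[1/30]$. Let $(X,\Delta)$ be a klt pair of dimension three, flat and projective over $R$. Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek [BMP+] proved that $(X,\Delta)$ has a minimal model if $K_X+\Delta$ is pseudo-effective. Because of flops, this model need not be unique. We prove that there are only finitely many minimal models up to isomorphism. We prove the same for a smooth projective threefold in characteristic $p>5$ that has positive Kodaira dimension or a non-constant map to an abelian variety (Theorem 3.6).

Minimal models are conjectured to be finite in number, up to isomorphism, in every dimension. Over $\mathbb C$ this was proved for threefolds of general type by Kawamata and Matsuki [KaM], for threefolds of positive Kodaira dimension by Kawamata [Ka], and for all varieties of general type in [BCHM]. Li and Zhao [LZ], Li [Li], Moraga and Stark [MS] and F. Xu [FX] have extended Kawamata's theorem to klt pairs and to further fiber spaces, still in characteristic zero.

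In characteristic $p$ the related cone conjecture is known for smooth surfaces with numerically trivial canonical class [LM, PS, BMS]. For K3 surfaces it is known over arbitrary fields of characteristic different from $2$ [BLvL]. We know of no earlier analogue of Kawamata's theorem in positive or mixed characteristic. Our results leave open the primes $p\le5$ and, in characteristic $p$, threefolds of Kodaira dimension zero with trivial Albanese variety.

The argument has three parts. We first control the ample classes on the generic fiber of the canonical fibration. We then lift this to the threefold, using translations to absorb the divisors that are numerically trivial on that fiber. Finally we show that a polytope of effective divisors accounts for only finitely many models. This division of the problem is that of [Ka], [LZ] and [Li]. The reduction of a cone of divisors modulo Mordell–Weil translations goes back to Grassi and Morrison [GM].

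The new difficulty is that in characteristic $p$ the generic fiber need not be smooth. Over the algebraic closure it may become a rational surface that is not even log canonical. We construct automorphisms of such a surface from an anticanonical curve, and then descend them through an inseparable extension.

## §1

We first fix terminology and record the results that we quote.

The base ring $R$ is either a Dedekind domain as above (not a field), or an algebraically closed field of characteristic $p>5$. A *threefold* is a normal integral scheme of dimension three, flat and projective over $R$. Boundaries have rational coefficients unless stated otherwise. A *small modification* of a $\mathbb Q$-factorial threefold $X$ over $T$ is a birational map $X\dashrightarrow X'$ over $T$ to a $\mathbb Q$-factorial threefold that is an isomorphism in codimension one.

Log resolutions and the negativity lemma are available in this setting [BMP+, §2]. By the negativity lemma, a small modification identifies the finite-dimensional spaces $N^1(X/T)$ and $N^1(X'/T)$.

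A *minimal model* of a klt pair is a birational contraction onto a $\mathbb Q$-factorial pair with nef log canonical divisor, which strictly increases the discrepancy of every contracted divisor. Two minimal models differ by a small modification respecting the boundaries. So do two birational $\mathbb Q$-factorial terminal threefolds with nef canonical divisor. Both facts follow from the negativity lemma [KM, §3.8].

**Theorem 1.1** ([BMP+, Theorem G]; Bernasconi, Brivio and Stigant [BBS, Theorem 1.1]). *Let $(X,B)$ be a $\mathbb Q$-factorial klt threefold pair with real boundary. Let $X\to T$ be a morphism of projective $R$-schemes with positive-dimensional image. If $K_X+B$ is pseudo-effective over $T$, then the $(K_X+B)$-minimal model program over $T$ can be run and terminates. If $K_X+B$ is nef over $T$, then it is semiample over $T$.*

**Theorem 1.2** (Looijenga [L2, 3.8, 4.1, 4.15]). *Let $\Lambda$ be a lattice, $C\subset\Lambda_{\mathbb R}$ an open convex cone containing no line, and $G\subset GL(\Lambda)$ a group preserving $C$. Let $\Pi\subset\overline C$ be a rational polyhedral cone.*

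*(1.2.1) Only finitely many $g\in G$ satisfy $g\Pi\cap\Pi\cap C\neq\emptyset$.*

*(1.2.2) If $C\subset G\Pi$, then $G$ is finitely generated.*

**Definition 1.3.** Let $S$ be a normal $\mathbb Q$-factorial projective surface over a field. A group $G$ of automorphisms of $S$ is of *polyhedral type* if $\operatorname{Big}(S)\subset G\Pi$ for some cone $\Pi\subset N^1(S)_{\mathbb R}$ spanned by finitely many effective divisors.

This property passes to subgroups of finite index: replace $\Pi$ by a sum of finitely many translates. By (1.2.2), a group of polyhedral type contains a finitely generated one.

**Lemma 1.4.** *Suppose the ground field is algebraically closed.*

*(1.4.1) In 1.3 it is enough that $G\Pi$ contain the nef and big classes.*

*(1.4.2) Let $\mu:Y\to S$ be a birational morphism of normal $\mathbb Q$-factorial projective surfaces, with reduced exceptional divisor $E$. If $G\subset\operatorname{Aut}(Y)$ is of polyhedral type, then the stabilizer $G'$ of $E$ is of polyhedral type on $S$.*

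*Proof.* We may assume that $\Pi$ is spanned by prime divisors $B_i$.

(1.4.1) Let $P+N$ be the Zariski decomposition of a big class. After applying an element of $G$, we have $P\equiv\sum_{i\in I}c_iB_i$ with all $c_i>0$. Each component of $N$ is orthogonal to $P$. So it is one of the $B_i$, or it is disjoint from $\bigcup_{i\in I}B_i$. For each set $I$ that occurs there are only finitely many curves of the second kind, because they are all orthogonal to one nef and big class. Add these curves to the generators of $\Pi$.

(1.4.2) Let $x\in\operatorname{Big}(S)$. Then $\mu^*x+E\equiv D$ for an effective $\mathbb R$-divisor $D$ supported on $g(\bigcup B_i)$, for some $g\in G$. Negative definiteness gives $D=\mu^*\mu_*D+E$, so $g^{-1}E\subset\bigcup B_i$. Hence $g$ lies in one of finitely many cosets $G'g_j$, and $x\in G'\mu_*(g_j\Pi)$. ∎

**Theorem 1.5.** *Over an algebraically closed field, let $(S,\Delta)$ be a projective klt surface pair with $K_S+\Delta\sim_{\mathbb Q}0$. Assume that the characteristic is zero, or that it is greater than $5$, $S$ is smooth and $\Delta=0$.*

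*(1.5.1) $\operatorname{Aut}(S,\Delta)$ is of polyhedral type.*

*(1.5.2) The group schemes $\operatorname{Aut}^0(S,\Delta)$ and $\operatorname{Pic}^0(S)$ are abelian varieties of the same dimension.*

By (1.4.1), the first statement follows from the cone conjecture for the nef cone. That conjecture is proved by Totaro [To, Theorem 4.1] over $\mathbb C$, hence in characteristic zero by the Lefschetz principle. In characteristic $p$ it is proved in [LM] for K3 surfaces, in [BMS] for Enriques surfaces and in [PS] for abelian surfaces. The effective cone of a bielliptic surface is spanned by two fibers. The second statement is in [JX] in characteristic zero, and is part of the classification of surfaces otherwise.

**Theorem 1.6** (Tanaka [Ta]; Patakfalvi and Waldron [PW]). *Let $S$ be a regular projective variety over a field $F$ of characteristic $p$, with $H^0(\mathcal O_S)=F$. Let $S^\nu$ be the normalization of $(S_{\overline F})_{\rm red}$. Then $K_S$ pulls back to $K_{S^\nu}+(p-1)C$, where $C$ is an effective integral divisor, non-zero if $S_{\overline F}$ is not normal. If $S_{\overline F}$ is reduced, one can take $(p-1)C$ to be the conductor.*

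In particular, a regular curve of genus one is smooth when $p>3$.

## §2 The generic fiber.

We begin with anticanonical rational surfaces over an algebraically closed field $k$. For cycles of rational curves over $\mathbb C$, results of this kind are due to Looijenga [L1] and J. Li [JL]. We need to allow non-reduced curves. The idea of recovering the surface from line bundles on such a curve appears in the work of Rains [Ra].

**Theorem 2.1.** *Let $Y$ be a smooth projective rational surface and $Z\in|-K_Y|$. Suppose that $\operatorname{Pic}^0(Z)$ is a torsion group. Then the group $G_Z$ of automorphisms of $Y$ that restrict to the identity on the scheme $Z$ is of polyhedral type. It acts faithfully on $\operatorname{Pic}(Y)$.*

*Proof.* Since $H^1(\omega_Y)=0$, we have $H^0(\mathcal O_Z)=k$. If $Y=\mathbb P^2$, both claims are clear, because $H^0(\mathcal O_Y(1))=H^0(\mathcal O_Z(1))$.

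Otherwise, call a *blow-down structure* a sequence
$$\beta:\quad Y=Y_r\to\cdots\to Y_0=\mathbb F_n\to\mathbb P^1$$
of contractions of $(-1)$-curves, followed by a ruling. Let $\ell,s,e_1,\dots,e_r$ be the total transforms on $Y$ of a fiber, a minimal section and the exceptional curves. Let $\Pi_\beta$ be the cone spanned by these divisors and $Z$.

We claim that every nef and big class $P$ lies in some $\Pi_\beta$. Let $t>0$ be the least number for which $M=K_Y+tP$ is pseudo-effective. Then $M$ is not big. A curve on which $M$ is negative has negative square and negative canonical degree, so it is a $(-1)$-curve. Contract such curves one at a time. We reach a smooth surface $Y'$ on which the image $M'=K_{Y'}+tP'$ is nef. The class $M$ is the pullback of $M'$ plus a non-negative combination of the total transforms of the contracted curves. In particular $M'^2=0$.

If $M'\not\equiv0$, then $K_{Y'}\cdot M'=-tP'\cdot M'<0$. The cone theorem, applied to $M'\in\overline{NE}(Y')$, gives a $K_{Y'}$-negative extremal ray orthogonal to $M'$. If the ray is spanned by a $(-1)$-curve, contract it and repeat. We end with a ruling, and by the Hodge index theorem $M'$ is a positive multiple of its fiber.

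If $M'\equiv0$, complete $Y\to Y'$ to any blow-down structure. When $Y'=\mathbb P^2$, stop instead at the preceding $\mathbb F_1$. In all cases $tP=Z+M\in\Pi_\beta$, which proves the claim.

By (1.4.1), it remains to show that $G_Z$ has finitely many orbits on blow-down structures. If $n\ge3$, the minimal section of $\mathbb F_n$ lies in the image of $Z$, so some component of $Z$ has square at most $-n$. Thus $n$ is bounded.

Let $Z_j$ be a component of $Z$. Its push-forward $Z_j'$ to $\mathbb F_n$ is part of an anticanonical divisor, so it has finitely many possible classes. Moreover
$$Z_j^2=Z_j'^2-\sum_i(e_i\cdot Z_j)^2 .$$
Hence the degrees of $\ell,s,e_1,\dots,e_r$ on the components of $Z$ are bounded independently of $\beta$.

The image of $\operatorname{Pic}(Y)$ in $\operatorname{Pic}(Z)$ is finitely generated, so it meets $\operatorname{Pic}^0(Z)$ in a finite group. Therefore the restrictions of $\ell,s,e_1,\dots,e_r$ to $Z$ take finitely many values in $\operatorname{Pic}(Z)$. The finiteness of the set of orbits now follows from Lemma 2.2 below. So does faithfulness, since an automorphism acting trivially on $\operatorname{Pic}(Y)$ preserves every blow-down structure. ∎

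**Lemma 2.2.** *Suppose that the classes $\ell,s,e_i$ of $\beta$ and the classes $\ell',s',e_i'$ of $\beta'$ have the same restrictions in $\operatorname{Pic}(Z)$. Then exactly one element of $G_Z$ carries $\beta$ to $\beta'$.*

*Proof.* We identify the two sequences step by step, compatibly with the maps from $Z$. For each line bundle $L$ on $Y$ there is an exact sequence
$$0\to\omega_Y\otimes L\to L\to L|_Z\to0 .$$

By Serre duality, $\omega_Y(\ell)$ has no cohomology. So $H^0(\mathcal O_Y(\ell))=H^0(\mathcal O_Z(\ell))$. We may therefore identify the two copies of $\mathbb P^1$ so that both structures give the same map $u:Z\to\mathbb P^1$.

The derived push-forward of $\omega_Y(s)$ to $Y_0$ is a line bundle of degree $-1$ on the fibers. Its derived push-forward to $\mathbb P^1$ therefore vanishes. Hence the direct image of $\mathcal O_Y(s)$ on $\mathbb P^1$ is $\mathcal E=u_*\mathcal O_Z(s)$. We have $Y_0=\mathbb P(\mathcal E)$, and the map $Z\to Y_0$ is defined by $u^*\mathcal E\to\mathcal O_Z(s)$. This identifies $Y_0$ with $Y_0'$.

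Suppose that $Y_{i-1}=Y'_{i-1}=W$, with the same map $\rho:Z\to W$. Let $x$ and $x'$ be the points blown up next, and put $L=\mathcal O_Z(-e_i)\cong\mathcal O_Z(-e_i')$. The derived push-forward of $\omega_Y(-e_i)$ to $W$ is $\omega_W$, and likewise for $\beta'$. So we get exact sequences
$$0\to\omega_W\to\mathfrak m_x\to\rho_*L\to0,\qquad 0\to\omega_W\to\mathfrak m_{x'}\to\rho_*L\to0 .$$
Since $\operatorname{Ext}^1(\mathfrak m_x,\omega_W)=H^1(\mathfrak m_x)^\vee=0$, the first surjection lifts to a non-zero map $\mathfrak m_x\to\mathfrak m_{x'}$. Such a map is multiplication by a scalar. Thus $x=x'$, and the two surjections $\rho^*\mathfrak m_x\to L$ agree up to a scalar. These surjections define the two maps from $Z$ to the blow-up of $x$, so the two maps coincide.

For $i=r$ we obtain the required automorphism. If an element of $G_Z$ preserves $\beta$, it acts by scalars on $H^0(\mathcal O_Z(\ell))$ and on $\mathcal E$, because $H^0(\mathcal O_Z)=k$. It is then the identity on $Y_0$, hence on $Y$. ∎

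We now turn to regular surfaces that are not smooth. These do occur. For $p=7$ and a general quintic $b\in k[x]$, the equation $y^2=z^3+(x^7+t)b(x)$ defines a regular elliptic surface over $k(t)$ with trivial canonical class. Over the algebraic closure it acquires the singularity $y^2=z^3+x^7$.

We write $F^s$ for the separable closure of a field $F$.

**Proposition 2.3.** *Let $F$ be the function field of a curve over an algebraically closed field of characteristic $p>5$. Let $S$ be a regular, non-smooth projective surface over $F$ with $H^0(\mathcal O_S)=F$ and $K_S\equiv0$.*

*(2.3.1) Numerically trivial line bundles on $S$ are torsion.*

*(2.3.2) $\operatorname{Aut}(S_{F^s})$ has a Galois-stable subgroup of polyhedral type that acts on $N^1(S_{F^s})$ with finite kernel.*

*Proof.* Since $[F:F^p]=p$, MacLane's theorem shows that $\overline S=S_{\overline F}$ is integral. It is also Gorenstein. Let $S^\nu$ be its normalization, and let $\mu:Y\to S^\nu$ be the minimal resolution, with reduced exceptional divisor $E$. The pullback of $K_S$ is $K_Y+Z$, where $Z$ is an integral divisor and $\mu_*Z=(p-1)C$ is the conductor. As $K_Y$ is $\mu$-nef, $Z$ is effective.

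The map $S^\nu\to S_{F^s}$ is a universal homeomorphism onto a regular surface. Hence $S^\nu$ is $\mathbb Q$-factorial, and the two surfaces have the same $\operatorname{Pic}_{\mathbb Q}$ and the same effective classes. By purity, the punctured strict henselizations of $S^\nu$ at closed points are simply connected (compare Schröer [Sc]).

By proper base change, a connected étale cover of a fiber of $\mu$ extends over the henselization. The extension is regular, so it stays connected when the fiber is removed. Thus the fibers of $\mu$ are simply connected. Their groups $\operatorname{Pic}^0$ have no torsion prime to $p$, so they are unipotent. In particular all components of $E$ are rational.

We will show that $Y$ is a K3, Enriques or rational surface, which gives (2.3.1). We will also find a group $G\subset\operatorname{Aut}(\overline S)$, stable under $\operatorname{Aut}(\overline F/F)$, such that:

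(a) $G$ is of polyhedral type on $S^\nu$, and acts on $N^1(S^\nu)$ with finite kernel;

(b) every finitely generated subgroup of $G$ acts on $H^0(\overline S,T_{\overline S})$ through a finite group.

*Case $Z=0$.* Here $\overline S$ has rational double points and $K_Y\equiv0$. Since $Y$ contains a $(-2)$-curve, it is a K3 or an Enriques surface. In particular $H^0(T_Y)=0$. Take $G=\operatorname{Aut}(\overline S)$. It is of polyhedral type by (1.5.1) and (1.4.2). An element acting trivially on $N^1(\overline S)$ permutes the components of $E$, and only finitely many automorphisms of $Y$ act trivially on $N^1(Y)$. This proves (a).

In characteristic $p\ge7$, reflexive one-forms on a log canonical surface extend to a log resolution with logarithmic poles [Gr]. On the smooth locus, $T=\Omega^1\otimes\omega^{-1}$. Taking residues therefore gives an equivariant map
$$H^0(\overline S,T_{\overline S})\to\bigoplus_jH^0(E_j,\omega_Y^{-1}|_{E_j}),$$
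where the $E_j$ are the components of $E$. Its kernel is $H^0(T_Y)=0$.

An element preserving each $E_j$ acts on each of these lines by a scalar. The square of that scalar is the inverse of the multiplier on $H^0(\omega_Y^2)$. This multiplier is a root of unity. Indeed, passing to the K3 cover if necessary, we have $H^0(\omega_Y)\subset H^2_{\rm dR}=H^2_{\rm cris}/p$, and the characteristic polynomial of an automorphism on $H^2_{\rm cris}$ has integer coefficients. A finitely generated diagonal group with such entries is finite, which proves (b).

*Case $Z\ne0$.* Now $Y$ is birationally ruled. Suppose it is ruled over a curve of positive genus. Then $E$ lies in fibers, so a general fiber $\ell$ has $2=Z\cdot\ell$ divisible by $p-1$. This is impossible. So $Y$ is rational and $Z\in|-K_Y|$.

The group $\operatorname{Pic}^0(Z)$ is unipotent. If $Z$ is not reduced, this holds because
$$h^1(\mathcal O_{Z_{\rm red}})=h^0(K_Y+Z_{\rm red})=0 .$$
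If $Z$ is reduced, then $C=0$ and the connected curve $Z$ lies in one fiber of $\mu$. The $\operatorname{Pic}^0$ of that fiber is unipotent and surjects onto $\operatorname{Pic}^0(Z)$. It follows that $\operatorname{Pic}^0(Z)$ is torsion. It also follows that $Z$, which has arithmetic genus one, is singular.

Let $G$ be the stabilizer of $E$ in $G_Z$. It acts on $S^\nu$, and it satisfies (a) by 2.1 and (1.4.2). Let $g\in G$, and let $h$ be a local function on $S^\nu$ at a point of $C$. Then $g^*h-h$ vanishes on $Z$. So it lies in the conductor ideal $\mathcal O_{S^\nu}(-\mu_*Z)\subset\mathcal O_{\overline S}$. Thus $g$ preserves $\mathcal O_{\overline S}$, and $G$ acts on $\overline S$.

Let $z$ be a singular point of $Z$. Then $T_zZ=T_zY$, so $G$ acts trivially on $T_zY$. Suppose that a non-zero rational vector field satisfies $g^*\xi=\lambda\xi$. Write $\xi=\xi_0/h$ with $\xi_0$ and $h$ regular at $z$. Comparing the terms of lowest order in $h\cdot g^*\xi_0=\lambda\,g^*h\cdot\xi_0$ gives $\lambda=1$. Thus $G$ acts unipotently on $H^0(T_{\overline S})$. A finitely generated unipotent linear group in characteristic $p$ is finite, which proves (b).

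*Descent.* In either case, choose a finitely generated subgroup $B\subset G$ of polyhedral type. It is defined over $F_e=(F^s)^{1/p^e}$ for some $e$. If $e>0$, write $F_e=F_{e-1}(\tau)$. The derivation $\delta=\partial/\partial\tau$ acts on $\mathcal O_{S_{F_e}}$ with kernel $\mathcal O_{S_{F_{e-1}}}$.

For $g\in B$, the derivation $c(g)=g\delta g^{-1}-\delta$ is $F_e$-linear, so it is a global vector field. By (b), a subgroup of finite index in $B$ fixes all global vector fields. On that subgroup $c$ is a homomorphism to an $\mathbb F_p$-vector space, so it has finite image. The kernel commutes with $\delta$, and is therefore defined over $F_{e-1}$.

After $e$ such steps, a subgroup of finite index in $B$ is defined over $F^s$. So $G\cap\operatorname{Aut}(S_{F^s})$ satisfies (2.3.2). ∎

**Theorem 2.4.** *Let $(S,\Delta)$ be a $\mathbb Q$-factorial projective klt pair of dimension at most two over a field $F$, with $H^0(\mathcal O_S)=F$ and $K_S+\Delta\sim_{\mathbb Q}0$. Assume that $F$ has characteristic zero or $p>5$. If the characteristic is $p$ and $\dim S=2$, assume also that $S$ is regular, that $\Delta=0$, and that $F$ is as in 2.3.*

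*(2.4.1) There are finitely many effective divisors such that every ample class is carried into the cone they span by some element of $\operatorname{Aut}(S,\Delta)$.*

*(2.4.2) There is an abelian variety $A$ over $F$ acting faithfully on $(S,\Delta)$, such that $\phi_H(a)=a^*H-H$ extends to a bilinear map*
$$\operatorname{Pic}(S)_{\mathbb Q}\times A(F)_{\mathbb Q}\to\operatorname{Pic}(S)_{\mathbb Q}.$$
*For every ample $H$, the image of $\phi_H$ contains all numerically trivial elements.*

*Proof.* There is nothing to prove for a point. For a curve, (2.4.1) is trivial. In genus zero take $A=0$. In genus one we have $\Delta=0$, the curve is smooth by 1.6, and we take its Jacobian. So let $S$ be a surface.

(2.4.2) In the situation of 2.3, take $A=0$. Otherwise take $A=\operatorname{Aut}^0(S,\Delta)$. For a line bundle $H$, the map $\phi_H:A\to\operatorname{Pic}^0(S)$ is a morphism of abelian varieties fixing the origin, hence a homomorphism. If $H$ is ample, its kernel is affine and proper, hence finite. By (1.5.2), $\phi_H$ is then an isogeny. So it is surjective on $F$-points after tensoring with $\mathbb Q$.

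(2.4.1) We apply Lemma 2.5 below. In the situation of 2.3, use the group (2.3.2). Otherwise use $\operatorname{Aut}(S_{F^s},\Delta)$. Every component of the smooth automorphism scheme has an $F^s$-point, so this group is of polyhedral type by (1.5.1). The automorphisms fixing an ample class form finitely many cosets of $A$. ∎

The next lemma extends the descent carried out for K3 surfaces in [BLvL].

**Lemma 2.5.** *Let $(S,\Delta)$ be a surface pair as in 2.4, with a faithful action of an abelian variety $A$ over $F$. Let $G\subset\operatorname{Aut}(S_{F^s},\Delta)$ be a Galois-stable group of polyhedral type that normalizes $A$. Suppose that the elements of $G$ acting trivially on $N^1(S_{F^s})$ lie in finitely many cosets of $A$. Then $\operatorname{Aut}(S,\Delta)$ is of polyhedral type on $S$.*

*Proof.* We may replace $G$ by a finitely generated Galois-stable subgroup of polyhedral type. Let $\Pi$ be a cone for $G$ as in 1.3. Choose a finite Galois extension $L/F$, with group $\Sigma$, over which $G$, the generators of $\Pi$ and a basis of $V=N^1(S_{F^s})_{\mathbb R}$ are defined. Then $N^1(S)_{\mathbb R}=V^\Sigma$.

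Let $x\in\operatorname{Big}(S)$, and write $x=gy$ with $g\in G$ and $y\in\Pi$. For $\sigma\in\Sigma$, the linear map $g^{-1}\sigma g$ fixes $y$. Apply (1.2.1) to the image of $G\rtimes\Sigma$ in $GL(V)$. It shows that the tuple $(g^{-1}\sigma g)_\sigma$ takes finitely many values as $x$ varies. So $g$ lies in one of finitely many cosets $G_1g_j$, where $G_1\subset G$ consists of the elements commuting with $\Sigma$ on $V$. Thus
$$\operatorname{Big}(S)\subset G_1\Pi',\qquad \Pi'=\sum_j\,(g_j\Pi\cap V^\Sigma).$$
Averaging over $\Sigma$ shows that $\Pi'$ is spanned by finitely many effective divisors on $S$.

By (1.2.2), some finitely generated subgroup $G_2\subset G_1$ has the same image as $G_1$ in $GL(V^\Sigma)$. It suffices to show that each element of some finite-index subgroup of $G_2$ acts on $V$ like an automorphism defined over $F$.

For $g\in G_2$, the element $c_\sigma(g)=g^{-1}\sigma(g)$ acts trivially on $V$, so it takes finitely many values modulo $A$. Hence the elements $g$ with $c_\sigma(g)\in A(L)$ for all $\sigma$ form a subgroup $G_3$ of finite index. For $g\in G_3$ we get a class $[c(g)]\in H^1(\Sigma,A(L))$, and
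$$c_\sigma(gg')=g'^{-1}c_\sigma(g)g'\cdot c_\sigma(g') .$$

The group $H^1(\Sigma,A(L))$ is killed by $n=|\Sigma|$. Conjugation by an element of $G_3$ is an automorphism of $A$ defined over $F$. Its action on $H^1$ therefore depends only on its class in the finite ring $\operatorname{End}_F(A)/n$. So on a subgroup of finite index, $g\mapsto[c(g)]$ is a homomorphism. Its image is finitely generated, abelian and killed by $n$, hence finite.

For $g$ in the kernel, write $c_\sigma(g)=a\,\sigma(a)^{-1}$ with $a\in A(L)$. Then $ga$ is defined over $F$, and it acts on $V$ as $g$ does. ∎

## §3 The threefold.

In 3.1–3.5, $(X,\Delta)$ is a $\mathbb Q$-factorial klt threefold pair. It is equipped with a contraction $f:X\to T$ of projective $R$-schemes such that $\dim T\ge1$ and $K_X+\Delta\sim_{\mathbb Q}f^*M$ for some $\mathbb Q$-Cartier divisor $M$. We write $F$ for the function field of $T$ and $(S,\Delta_S)$ for the generic fiber. A divisor over $X$ is *vertical* if it does not dominate $T$. In 3.2 and 3.5 we also assume:

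$(*)$ If $R$ is a field and $\dim T=1$, then $S$ is regular and $\Delta_S=0$.

This condition holds when $X$ is terminal and $\Delta=0$, because terminal surfaces are regular.

**Proposition 3.1.** *A subgroup $\Gamma$ of finite index in $\operatorname{Aut}(S,\Delta_S)$ acts on $X$ by small modifications over $T$ that preserve $\Delta$.*

*Proof.* Write $a(E)$ for the discrepancy of a divisor $E$ over $(X,\Delta)$. Let $g\in\operatorname{Aut}(S,\Delta_S)$, and resolve it by birational morphisms $\pi_1,\pi_2:W\to X$ with $\pi_2=g\pi_1$. Write $K_W+\Delta_i=\pi_i^*(K_X+\Delta)$.

Since $f\pi_1=f\pi_2$, we have $m(\Delta_1-\Delta_2)=\operatorname{div}(u)$ for some $m>0$ and some rational function $u$. This divisor is vertical, so $u\in F^\times$, and $g$ fixes $u$. It follows that
$$a(g^nE)=a(E)+\frac nm\operatorname{ord}_E(u)$$
for every $E$ and every $n\in\mathbb Z$. All discrepancies exceed $-1$, so $\operatorname{ord}_E(u)=0$. Thus $g$ preserves discrepancies.

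Let $\mathcal D$ be the set of vertical divisors that are components of $\Delta$, or are exceptional over $X$ with $a\le0$. It is finite because the pair is klt [Ko, §2.1]. Let $T_0\subsetneq T$ be the union of their images. The divisors with $a\le0$ and image in $T_0$ form a finite set, which $\operatorname{Aut}(S,\Delta_S)$ permutes. Let $\Gamma$ be the subgroup fixing each of them.

Let $g\in\Gamma$, and let $E$ be a prime divisor on $X$. If $E$ is horizontal, then $gE$ is a divisor on $X$. If $E$ lies over $T_0$, then $gE=E$. Otherwise $gE$ is vertical, has discrepancy zero and is not in $\mathcal D$, so it is not exceptional. Hence no element of $\Gamma$ contracts a divisor. Since discrepancies are preserved, so is $\Delta$. ∎

**Proposition 3.2.** *Assume $(*)$. There are effective divisors $B_1,\dots,B_r$ on $X$ with the following property. For every $\mathbb Q$-divisor $D$ that is ample on $S$, there is $\gamma\in\Gamma$ such that $\gamma^*D$ is numerically equivalent over $T$ to a non-negative combination of the $B_i$.*

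*Proof.* Let $V\subset N^1(X/T)_{\mathbb Q}$ be the span of the vertical divisors. A vertical divisor becomes effective after adding the pullback of a suitable Cartier divisor on $T$. Apply this to a basis of $V$ and to its negatives. We see that $V$ is spanned, as a cone, by finitely many effective divisors. So it is enough to work in
$$\overline N=N^1(X/T)_{\mathbb Q}/V .$$
Taking closures of divisors defines a $\Gamma$-equivariant surjection $\operatorname{Pic}(S)_{\mathbb Q}\to\overline N$.

Since $\Gamma$ has finite index, (2.4.1) holds for $\Gamma$, say with effective divisors $H_1,\dots,H_m$ on $S$. Let $A$ be as in (2.4.2), and consider the linear map
$$A(F)_{\mathbb Q}\to\overline N^{\,m},\qquad a\mapsto\bigl(\phi_{H_1}(a),\dots,\phi_{H_m}(a)\bigr).$$
Its image is finite-dimensional, even when $A(F)$ is not finitely generated. Choose $a_1,\dots,a_n\in A(F)\cap\Gamma$ whose images span it.

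After moving $D$ by $\Gamma$, we have $D|_S\equiv H=\sum c_iH_i$ with rational $c_i\ge0$. The class $H$ is ample, so $D|_S=H+\phi_H(a)$ in $\operatorname{Pic}(S)_{\mathbb Q}$ for some $a\in A(F)_{\mathbb Q}$. Hence, for suitable rational numbers $\lambda_j$,
$$D=H+\sum_j\lambda_j\,\phi_H(a_j)\quad\text{in }\overline N .$$
By bilinearity, translation by $a_j$ fixes every $\phi_H(a_k)$ and adds $\phi_H(a_j)$ to $H$. So after a further translation in $\Gamma$ we may assume that $0\le\lambda_j\le1$ for all $j$.

Then $H_i+\sum_j\lambda_j\phi_{H_i}(a_j)$ is a convex combination of the effective divisors
$$(\epsilon_1a_1+\dots+\epsilon_na_n)^*H_i,\qquad\epsilon\in\{0,1\}^n .$$
So in $\overline N$, the class of $D$ is a non-negative combination of the closures of these finitely many divisors. ∎

The following is a form of Shokurov's decomposition of a polytope into models; compare [BCHM] and [LZ]. For a divisor $B$ on a birational model of $X$, we write $B^*$ for its pullback to a common resolution. For $B$ on $X$, we write $B_Y$ for its push-forward to a model $Y$.

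**Proposition 3.3.** *Let $P$ be the convex hull of finitely many effective $\mathbb R$-divisors on $X$. Then $P$ is a finite union of polytopes $P_j$, with birational contractions $X\dashrightarrow Y_j$ over $T$ onto $\mathbb Q$-factorial threefolds, such that for all $B\in P_j$ the divisor $B_{Y_j}$ is semiample over $T$ and $B^*\ge B_{Y_j}^*$.*

*Proof.* We use induction on $\dim P$, for all $(X,\Delta)\to T$ at once. By compactness it suffices to cover a neighborhood in $P$ of a given $D\in P$.

For small $\epsilon>0$, the pair $(X,\Delta+\epsilon D)$ is klt, and its log canonical divisor is equivalent to $\epsilon D$ over $T$. Theorem 1.1 gives a birational contraction $X\dashrightarrow Y$ with $D_Y$ semiample over $T$. The divisor $D^*-D_Y^*$ is effective, and it has positive coefficient along every contracted divisor of $X$. This settles the case $\dim P=0$.

In general, let $Y\to U$ be the contraction defined by $D_Y$. Thus $D_Y$ is equivalent to the pullback of an $\mathbb R$-divisor on $U$ that is ample over $T$. The pair $(Y,\Delta_Y)$ is crepant to $(X,\Delta)$. So it is klt, and its log canonical divisor is trivial over $U$.

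Apply the induction hypothesis over $U$ to the images on $Y$ of the proper faces of $P$. We obtain finitely many polytopes $Q_j$ covering $\partial P$, and birational contractions $Y\dashrightarrow Y_j$ over $U$. For $D'\in Q_j$, the divisor $D'_{Y_j}$ is semiample over $U$, and $(D'_Y)^*\ge(D'_{Y_j})^*$.

For $t_0>0$ put
$$P_j=\{(1-t)D+tD' : D'\in Q_j,\ 0\le t\le t_0\}.$$
These polytopes cover a neighborhood of $D$ in $P$. Let $B\in P_j$. If $t_0$ is small, then $B_{Y_j}$ is semiample over $T$, as one checks at the finitely many vertices. Since $D_Y$ comes from $U$,
$$B^*-B_{Y_j}^*=(B^*-B_Y^*)+t\bigl((D'_Y)^*-(D'_{Y_j})^*\bigr).$$
The second term is effective. For small $t_0$, the first has non-negative coefficient along every divisor of $X$. The negative of the left side is nef over $X$, so the negativity lemma gives $B^*\ge B_{Y_j}^*$. ∎

**Corollary 3.4.** *There are only finitely many small modifications $X\dashrightarrow X'$ over $T$ on which some member of $P$ is ample over $T$.*

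*Proof.* Let $B\in P_j$ be ample on $X'$, and put $N=B_{X'}^*-B_{Y_j}^*$. Over $Y_j$ the divisor $N$ is nef and exceptional, so $N\le0$. Over $X'$ the divisor $-N$ is nef. The push-forward of $N$ to $X'$ equals that of $B^*-B_{Y_j}^*\ge0$, so $N\ge0$.

Thus $N=0$, and $X'$ is obtained from $Y_j$ by contracting exactly the curves over $T$ on which $B_{Y_j}$ has degree zero. All members of $P_j$ are nef on $Y_j$. So this set of curves depends only on the smallest face of $P_j$ containing $B$, and there are finitely many faces. ∎

**Theorem 3.5.** *Assume $(*)$. The pairs $(X',\Delta')$ obtained from $(X,\Delta)$ by small modifications over $T$ fall into finitely many isomorphism classes over $T$.*

*Proof.* Let $\alpha:X\dashrightarrow X'$ be a small modification, and let $D$ be the strict transform of an ample divisor on $X'$. The generic fibers are normal of dimension at most two, so $\alpha$ is an isomorphism on them. Hence $D$ is ample on $S$.

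Take $\gamma$ as in 3.2, and let $P$ be the convex hull of $0,B_1,\dots,B_r$. Some member of $P$ is then ample on the small modification $\alpha\gamma:X\dashrightarrow X'$. This map carries $\Delta$ to $\Delta'$, and by 3.4 it belongs to a finite list. ∎

We can now count minimal models.

**Theorem 3.6.**

*(3.6.1) Let $R$ be a Dedekind domain of characteristic zero whose maximal ideals have residue characteristic greater than $5$. Every three-dimensional klt pair that is flat and projective over $R$ has only finitely many minimal models, up to isomorphism of pairs over $R$.*

*(3.6.2) Let $X_0$ be a smooth projective threefold over an algebraically closed field of characteristic $p>5$. Suppose that $\kappa(X_0)>0$, or that $X_0$ has a non-constant morphism to an abelian variety. Then, up to isomorphism, only finitely many projective $\mathbb Q$-factorial terminal threefolds with nef canonical divisor are birational to $X_0$.*

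*Proof.* (3.6.1) Suppose there is a minimal model $(X,\Delta)$. By 1.1, $K_X+\Delta$ is semiample. It defines a contraction $X\to T$, where $T$ is the Proj of the log canonical ring. Since $T$ dominates $\operatorname{Spec}R$, we have $\dim T\ge1$.

Any other minimal model is a small modification of $X$. It has the same log canonical ring, and its log canonical divisor is semiample. So it is a small modification over $T$, and 3.5 applies.

(3.6.2) Suppose first that $\kappa(X_0)>0$. The canonical divisor of each model is then semiample. For $\kappa=3$ this is the base point free theorem [BMP+, Theorem H]. For $\kappa=1,2$ it is proved in [Wa, Theorem 1.3], [Zh, Theorem 3.1] and [DW, Theorem A]. We conclude as before, since $(*)$ holds for terminal threefolds.

Now suppose that $X_0$ has a non-constant morphism to an abelian variety $A$. Let $X$ be any of the models, and let $W$ be a common resolution of $X_0$ and $X$. As $X$ is terminal and $\mathbb Q$-factorial, the $K_W$-minimal model program over $X$ ends with $X$. Each contracted ray is spanned by a rational curve [BW, Theorem 1.1], so the morphism to $A$ survives every step. Thus every model maps to $A$.

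By 1.1, $K_X$ is semiample over $A$. Let $T$ be the Proj of its canonical algebra over $A$. Then $\dim T\ge1$, and all the models are small modifications of $X$ over $T$. Theorem 3.5 applies again. ∎
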